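\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\title[Finite interpolation, angular derivatives and hulls]
{Finite interpolation with minimum uniform norm:\\ angular derivatives and the structure of hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ have least uniform norm among the holomorphic functions with prescribed values at finitely many nodes of a bounded domain in $\C^n$. Amar and Thomas proved, under an approximation hypothesis on the domain, that the hull of the boundary set where $|f|$ approaches its supremum contains enough nodes to determine that norm. We remove the hypothesis. For convex and for strictly pseudoconvex domains, we shrink the boundary set to the points where $f$ has a finite angular derivative, and we enlarge the set of those nodes to a local maximum set on which all solutions agree. In particular, none of those nodes is isolated in the uniqueness variety. One cannot ask for an analytic variety in the hull: for a three-point problem in a strongly convex domain close to the ball of $\C^2$, the hull contains no analytic disc.
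\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $a=\{a_1,\dots,a_N\}$ be distinct points of a bounded domain $\Omega\subset\C^n$, and let $v_1,\dots,v_N$ be complex numbers, not all equal. We study the functions which attain
\begin{equation}\label{pb}
m:=\min\{\|f\|_\infty: f\in H^\infty(\Omega),\ f(a_j)=v_j,\ 1\le j\le N\},
\end{equation}
and call them \emph{solutions}. We scale $v$ so that $m=1$.

In the unit disc $\D$ the solution is a Blaschke product of degree at most $N-1$. In several variables there may be many solutions, and their modulus may stay below $1$ on most of the boundary. This leads to the \emph{uniqueness variety} $\U$, the set of points of $\Omega$ where all solutions agree, and to the set
\[
M(f):=\{\zeta\in\partial\Omega:\limsup_{z\to\zeta}|f(z)|=1\}.
\]
Let $A(\Omega)$ be the algebra of holomorphic functions continuous on $\overline\Omega$. The \emph{hull} of $E\subset\overline\Omega$ is
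\[
\widehat E:=\{z\in\overline\Omega:|g(z)|\le\sup_E|g|\text{ for all }g\in A(\Omega)\}.
\]
For convex $\Omega$ this is the polynomial hull of $\overline E$.

\begin{definition}[\cite{AT}]
A subset $a'\subset a$ is \emph{sufficient} if the problem restricted to $a'$ has the same minimum. The problem is \emph{minimal} if no proper subset is sufficient.
\end{definition}

The main theorem of Amar and Thomas \cite[Theorem 1]{AT} says that $\widehat{M(f)}$ contains a sufficient subset for each solution $f$. It assumes a property (A): bounded holomorphic functions can be approximated from $A(\Omega)$ with local control of their modulus. The conclusion says neither that $f$ has a limit at some point of $M(f)$, nor how fast $|f|$ tends to $1$. In the disc, it holds for every inner function. Bharali and Chandel \cite{BC} point out the first of these difficulties, and study radial limits in the polydisc with respect to Lebesgue measure on the torus.

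We work with a smaller set, for two classes of domains. If $\Omega$ is convex, with no regularity assumed, we take $0\in\Omega$ and put $\zeta_t:=(1-t)\zeta$. If $\Omega$ is strictly pseudoconvex, always with $C^\infty$ boundary, we put $\zeta_t:=\zeta+t\nn(\zeta)$, where $\nn$ is the inner unit normal. Either convention may be used when both apply.

\begin{definition}
For $f:\Omega\to\D$ holomorphic and $\zeta\in\partial\Omega$, let
\[
\lambda_f(\zeta):=\liminf_{t\to0^+}\frac{1-|f(\zeta_t)|}{t}.
\]
We denote by $J(f)$ the set of $\zeta$ such that $\lambda_f(\zeta)<\infty$ and $f^*(\zeta):=\lim_{t\to0^+}f(\zeta_t)$ exists.
\end{definition}

Thus $J(f)\subset M(f)$. In the disc, $J(f)$ is the set where $f$ has an angular derivative in the sense of Carath\'eodory, and it can be empty for an inner function.

\begin{definition}[compare \cite{Sl}]
A relatively closed set $X\subset\Omega$ is a \emph{local maximum set} if $|P(z)|\le\sup_{X\cap\partial D}|P|$ for every open $D\Subset\Omega$, every $z\in X\cap D$ and every polynomial $P$. Here $\sup_\emptyset=0$.
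\end{definition}

A solution of \eqref{pb} also solves each sufficient subproblem, and the uniqueness variety of such a subproblem lies in $\U$. So we state our results for minimal problems. In general they apply to every minimal sufficient subset of $a$.

\begin{theorem}\label{main}
Let $(a,v)$ be a minimal problem in any bounded domain $\Omega$.
\begin{enumerate}
\item[(i)] There is a compact set $K\subset\partial\Omega$ such that $a\subset\widehat K$, and $K\subset M(f)$ for every solution $f$.
\end{enumerate}
If $\Omega$ is convex or strictly pseudoconvex, $K$ can be chosen so that moreover:
\begin{enumerate}
\item[(ii)] $J(f)\cap K$ is dense in $K$ for every solution $f$, so $\widehat K\subset\widehat{J(f)}$;
\item[(iii)] there is a local maximum set $X$ with $a\subset X\subset\widehat K\cap\U$.
\end{enumerate}
\end{theorem}

Part (i) is the theorem of \cite{AT} without property (A), and it is the easy part. The rate in (ii) is optimal: $\lambda_f>0$ everywhere if $\Omega$ is the unit ball of a norm (Schwarz's lemma) or has smooth boundary (Hopf's lemma). No such rate holds in arbitrary domains. Indeed, remove from $\D$ a closed discrete set so dense that the distance $\delta(z)$ to the new boundary is $o(1-|z|)$. Then $H^\infty$ is unchanged, and $(1-|f|)/\delta\to\infty$ at the boundary.

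\begin{corollary}\label{cor}
Let $(a,v)$ be a minimal problem in a bounded convex or strictly pseudoconvex domain. Then $\U$ has positive dimension at every node. If $\dim\U=1$, in particular if $n=2$ and the solution is not unique, then $X$ is an analytic curve, possibly reducible, which contains $a$ and lies in $\widehat{J(f)}$ for every solution $f$.
\end{corollary}

\begin{proof}
Taking $P=1$ shows that $X$ has no isolated point, whence the first claim. Let $\dim\U=1$. Near a regular point of this curve, some affine function $x$ is a coordinate on it. If $X\cap\U_{\rm reg}$ were not open in $\U_{\rm reg}$, some coordinate disc $\{|x-y|\le\eps\}$ would meet $X$ at exactly one point $x_0$, on its boundary. Then $|x-y|^{-1}$ would have a strict local maximum on $X$ at $x_0$, and a Taylor polynomial of $(x-y)^{-1}$ at $x_0$ would contradict the definition. So $X\cap\U_{\rm reg}$ is open and closed in $\U_{\rm reg}$. The singular points are discrete, so $X$ is a union of one-dimensional irreducible components of $\U$.
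\end{proof}

The earlier results of this kind known to us concern special domains or few nodes. Agler and McCarthy \cite{AM} found a distinguished curve through the nodes inside $\U$ for the bidisc; see \cite{DKS} for the symmetrized bidisc. The problem is governed by an analytic disc for two nodes in a convex domain \cite{Le}, and for three nodes in the polydisc \cite{Ko} or the ball \cite{KZ}. For three nodes, $\U$ is studied further in \cite{KM,Pi}.

These results suggest that the hull of $M(f)$ should always contain an analytic variety through the nodes. That is false, already for the smallest dimension and number of nodes that Lempert's theorem allows.

\begin{theorem}\label{ex}
There are strongly convex domains $\Omega\subset\C^2$ with $C^\infty$ boundary, arbitrarily close to the unit ball in the $C^3$ sense, and minimal three-point problems in them, whose only solution is $f(z)=z_1+\frac12z_2^2$, and for which $\widehat{M(f)}$ contains no nonconstant analytic disc.
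\end{theorem}

We do not decide whether the hull can be free of discs in the ball itself when $N\ge4$.

\medskip
\noindent\textbf{The extremal measure.}
Parts (i) and (ii) of Theorem \ref{main} follow from a more precise statement. It identifies with $f^*$ the unimodular weak limit constructed in \cite[Proposition 7]{AT}, a point left unproved there. Its last part is a counterpart of the bound $N-1$ on the degree. We write $Rf=\sum z_i\,\partial f/\partial z_i$.

\begin{theorem}\label{meas}
Let $(a,v)$ be a minimal problem in a bounded domain $\Omega$. There are nonzero numbers $c_j$ with $\sum c_jv_j=1$, a probability measure $\mu$ on $\partial\Omega$, and a Borel function $F$ with $|F|\le1$, such that
\begin{equation}\label{rep}
\sum_jc_jg(a_j)=\int g\overline F\,d\mu\qquad(g\in A(\Omega)),
\end{equation}
and such that every solution $f$ has the following properties.
\begin{enumerate}
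\item[(i)] $\supp\mu\subset M(f)$.
\item[(ii)] If $\Omega$ is convex or strictly pseudoconvex, then $\mu(J(f))=1$, $f^*=F$ $\mu$-a.e., $\lambda_f\in L^1(\mu)$, and
\begin{equation}\label{rate}
\int|f(\zeta_t)-F(\zeta)|^2\,d\mu(\zeta)=O(t).
\end{equation}
\item[(iii)] If $\Omega$ is the unit ball of a complex norm and $\max\|a_j\|\le\rho<1$, then, with $\zeta_t=(1-t)\zeta$,
\[
\int\lambda_f\,d\mu=\sum_jc_jRf(a_j)\le C(\rho)\,(N-1).
\]
Here $C(\rho)$ depends only on $\rho$, and tends to $1$ as $\rho\to0$.
\end{enumerate}
\end{theorem}

The function $z^{N-1}$ in the disc shows that $C(\rho)$ cannot be less than $1$.

To deduce Theorem \ref{main} (i) and (ii), let $K:=\supp\mu$. Let $L_j$ be a polynomial equal to $1$ at $a_j$ and to $0$ at the other nodes. Applying \eqref{rep} to $gL_j$ gives
\begin{equation}\label{node}
|g(a_j)|\le C\int|g|\,d\mu\qquad(g\in A(\Omega)).
\end{equation}
Applying this to the powers of $g$ gives $a\subset\widehat K$. Finally, a set of full measure meets $K$ in a dense subset.

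We prove Theorem \ref{meas} in Section 1, Theorem \ref{main} (iii) in Section 2, and Theorem \ref{ex} in Section 3. Throughout, $\delta$ is the distance to $\partial\Omega$, and $C$, $c$ are positive constants which may change from line to line.

\section{Proof of Theorem \ref{meas}}

We use the duality of \cite{AT}, but in $H^\infty(\Omega)$ itself, so that no approximation is needed. By the Hahn--Banach theorem there is a functional $\ell(g)=\sum c_jg(a_j)$ of norm $1$ on $H^\infty(\Omega)$ with $\sum c_jv_j=1$. If $c_j$ were zero, $a\setminus\{a_j\}$ would be sufficient. Hence all $c_j\ne0$.

Regard the elements of $H^\infty(\Omega)$ as continuous functions on its spectrum $\mathcal M$, and let $\pi:\mathcal M\to\C^n$ be given by the coordinate functions. Let $\Gamma$ be the intersection of $\pi^{-1}(\partial\Omega)$ with the closure of the point evaluations. By the maximum principle, $\|g\|_\infty=\max_\Gamma|g|$. Therefore
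\begin{equation}\label{up}
\ell(g)=\int_\Gamma g\bar\theta\,d\tilde\mu\qquad(g\in H^\infty(\Omega))
\end{equation}
for a regular probability measure $\tilde\mu$ and a unimodular function $\theta$. A solution $f$ has $\ell(f)=1$, so $f=\theta$ almost everywhere. By continuity, \emph{all solutions agree and have modulus $1$ on $S:=\supp\tilde\mu$}.

Put $\mu:=\pi_*\tilde\mu$, and define $F$ by $\overline F\mu=\pi_*(\bar\theta\tilde\mu)$, so that $|F|\le1$. Each point of $\Gamma$ is the limit of a net of evaluations. Hence $g=g\circ\pi$ on $\Gamma$ for $g\in A(\Omega)$, and $\supp\mu=\pi(S)\subset M(f)$. This proves \eqref{rep} and (i).

\begin{proposition}\label{energy}
If $\Omega$ is convex or strictly pseudoconvex and $f$ is a solution, then
\[
E(t):=\int\bigl(1-\re\,[f(\zeta_t)\overline{F(\zeta)}]\bigr)\,d\mu(\zeta)=O(t).
\]
\end{proposition}

\begin{proof}
In the convex case $f((1-t)\,\cdot)\in A(\Omega)$, so \eqref{rep} gives
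\[
E(t)=\re\sum c_j\bigl(f(a_j)-f((1-t)a_j)\bigr)=O(t).
\]

In the strictly pseudoconvex case the displacement $\zeta\mapsto\zeta_t$ is not holomorphic. We correct it by solving a $\db$-equation, and bound the correction in terms of $E$ itself. For $w\in\Omega$ and $\zeta\in\partial\Omega$ let
\[
d(w,\zeta):=|\langle w-\zeta,\nn(\zeta)\rangle|+|w-\zeta|^2,
\]
with the Hermitian product. Then $\delta(w)\le Cd(w,\zeta)$, and $\{w:d(w,\zeta)\le s\}$ has volume $O(s^{n+1})$. Fix a small $t_0>0$. We need two standard facts.

The first comes from the Schwarz--Pick lemma. We have $|\nabla f|\le C(1-|f|)/\delta$, and there is an integer $\alpha\geq 1$ such that, for any fixed $C_0$,
\begin{equation}\label{har}
1-|f(w)|\le C\Bigl(\frac{\tau}{\delta(w)}\Bigr)^{\alpha}(1-|f(\zeta_\tau)|)
\quad\text{if } d(w,\zeta)\le C_0\tau,\ \ \tau\le t_0 .
\end{equation}
Indeed, around a point $z$ near the boundary, $\Omega$ contains a polydisc of radius $c\delta(z)$ in the complex normal direction and $c\sqrt{\delta(z)}$ in the others. On the concentric half of this polydisc, $1-|f|$ varies by a bounded factor. One goes from $w$ to depth $\tau$ along the normal in $O(1+|\log(\tau/\delta(w))|)$ such steps, and from there to $\zeta_\tau$ in $O(1)$ steps.

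The second is provided by the weighted Henkin--Ram\'\i rez kernels of Berndtsson and Andersson \cite{BA}; see also \cite{AC}. For each integer $\nu\ge1$ there is an integral operator $T$ such that $u-T\db u\in A(\Omega)$ for all $u\in C^\infty(\overline\Omega)$, and
\begin{align}
|T\db u(\zeta)|&\le C\int_\Omega|\db u(w)|\,\frac{\delta(w)^\nu}{d(w,\zeta)^{\nu+n+1/2}}\,dV(w)&&(\zeta\in\partial\Omega),\label{Tb}\\
|T\db u(z)|&\le C_z\int_\Omega|\db u(w)|\,\frac{\delta(w)^\nu}{|w-z|^{2n-1}}\,dV(w)&&(z\in\Omega).\label{Ti}
\end{align}
We take $\nu=\alpha+1$.

Extend $\nn$ to $\overline\Omega$ as $\nabla\delta$ times a cutoff function of $\delta$, and put $w_t:=w+t\nn(w)$. For $0<t\le t_0$, $\delta(w_t)$ is comparable to $\delta(w)+t$. The function $u(w):=f(w_t)$ is smooth on $\overline\Omega$, and
\[
|\db u(w)|\le Ct\,\frac{1-|f(w_t)|}{\delta(w)+t}.
\]
By \eqref{Ti}, $g:=u-T\db u$ satisfies $g(a_j)=v_j+O(t)$. Applying \eqref{rep} to $g$, we get
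\begin{equation}\label{Et}
E(t)\le Ct+\int|T\db u|\,d\mu .
\end{equation}

Let $\tau_k:=\min(t_0,t+2^{-k})$. On the shell $2^{-k-1}<d(w,\zeta)\le2^{-k}$ we have $d(w_t,\zeta)\le C_0\tau_k$ and $\tau_k/(\delta(w)+t)\le Cd(w,\zeta)/\delta(w)$. So \eqref{har}, applied at $w_t$, gives there
\[
|\db u(w)|\le Ct\Bigl(\frac{d(w,\zeta)}{\delta(w)}\Bigr)^{\nu}\,\frac{1-|f(\zeta_{\tau_k})|}{\tau_k}.
\]
Insert this in \eqref{Tb}. The integral of $d^{-n-1/2}$ over the shell is $O(2^{-k/2})$, and the shells are empty for $k$ less than some $k_0$. Since $\int(1-|f(\zeta_\tau)|)\,d\mu\le E(\tau)$, \eqref{Et} yields
\[
\frac{E(t)}t\le C+C\sum_{k\ge k_0}2^{-k/2}\,\frac{E(\tau_k)}{\tau_k}.
\]
Fix $k_1$ with $C\sum_{k>k_1}2^{-k/2}\le\frac12$. The terms with $k\le k_1$ are bounded independently of $t$, because $E\le2$. Since $t\le\tau_k\le t_0$, the finite number $B:=\sup_{t_1\le t\le t_0}E(t)/t$ satisfies $B\le C'+B/2$, with $C'$ independent of $t_1>0$. Let $t_1\to0$.
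\end{proof}

\begin{proof}[End of Proof of Theorem \ref{meas}]
(ii) For $|x|,|y|\le1$, the number $1-\re x\bar y$ is at least $\frac12|x-y|^2$ and at least $1-|x|$. So Proposition \ref{energy} gives \eqref{rate} and, by Fatou's lemma, $\lambda_f\in L^1(\mu)$.

As $\sum_kE(2^{-k})<\infty$, for $\mu$-almost every $\zeta$ we have $f(\zeta_{2^{-k}})\to F(\zeta)$ and $|F(\zeta)|=1$. Since $\delta(\zeta_t)\ge ct$, the Schwarz--Pick lemma bounds the hyperbolic distance from $f(\zeta_t)$ to $f(\zeta_{2^{-k}})$, uniformly for $2^{-k-1}\le t\le2^{-k}$. Hence $f(\zeta_t)\to F(\zeta)$ as $t\to0$.

(iii) For $\zeta\in J(f)$, apply the Julia--Carath\'eodory theorem and Julia's lemma to the self-map $x\mapsto f(x\zeta)$ of $\D$. They show that $(1-f(\zeta_t)\overline{f^*(\zeta)})/t$ tends to $\lambda_f(\zeta)$ and has modulus at most $2\lambda_f(\zeta)$. By \eqref{rep} and dominated convergence,
\[
\int\lambda_f\,d\mu=\varphi'(1)=\sum c_jRf(a_j),\qquad\text{where }\varphi(x):=\sum c_jf(xa_j).
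\]
The function $\varphi$ is holomorphic for $|x|<1/\rho$. Also $\varphi(1)=1$, and $|\varphi|\le1$ on the unit circle because $\|\ell\|=1$.

Let $|x|=r:=(1+\rho)/(2\rho)$. Then $g(z):=f(xz)$ is holomorphic near the convex hull of $a$. It agrees on $a$ with its Kergin interpolant \cite{Mi}
\[
P(z)=\sum_{k=0}^{N-1}\int_{\Sigma_k}D^kg(s_0a_1+\dots+s_ka_{k+1})(z-a_1,\dots,z-a_k)\,ds,
\]
where $\Sigma_k$ is the standard simplex, of volume $1/k!$. At points of norm at most $(1+\rho)/2$, Cauchy's inequalities bound the norm of the multilinear form $D^kf$ by $(2k/(1-\rho))^k$. So on $\Omega$ the $k$-th term has modulus at most $b^k$, where $b:=4er/(1-\rho)$. Thus $|\varphi(x)|=|\ell(P)|\le(1+b)^{N-1}$. The three circles theorem now gives
\[
\varphi'(1)\le(N-1)\,\frac{\log(1+b)}{\log r},
\]
and the last factor tends to $1$ as $\rho\to0$.
\end{proof}

\section{The uniqueness variety}

We now prove Theorem \ref{main} (iii), with $K=\supp\mu$. We use Rossi's local maximum principle \cite{Ro}: if an open subset $O$ of the spectrum of a uniform algebra misses the Shilov boundary, then $|g|\le\sup_{\partial O}|g|$ on $O$ for every $g$ in the algebra.

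\begin{proof}[Proof for strictly pseudoconvex domains]
Let
\[
\widetilde S:=\{x\in\mathcal M:|g(x)|\le\max_S|g|\text{ for all }g\in H^\infty(\Omega)\},
\qquad X:=\pi(\widetilde S)\cap\Omega .
\]
The set $\widetilde S$ is the spectrum of the closure of $H^\infty(\Omega)$ in $C(S)$. Rossi's principle, applied to $\widetilde S\cap\pi^{-1}(D)$, shows that $X$ is a local maximum set. Applying \eqref{up} to $g^kL_j$ and letting $k\to\infty$ gives $a\subset X$.

Gleason's problem is solvable here \cite[Ch.~VII, \S4]{Ra}: for $b\in\Omega$ and $g\in H^\infty(\Omega)$, we have $g-g(b)=\sum(z_i-b_i)g_i$ with $g_i\in H^\infty(\Omega)$. So $\pi^{-1}(b)$ consists only of the evaluation at $b$, and $|g(b)|\le\max_S|g|$ for $b\in X$. Taking $g\in A(\Omega)$ gives $X\subset\widehat K$. Taking for $g$ the difference of two solutions gives $X\subset\U$.
\end{proof}

On a general convex domain, Leibenzon's division formula gives only a logarithmic bound on the $g_i$. The estimate \eqref{rate} is strong enough to absorb this loss. Let $\Omega$ be convex, and put $Y:=\widehat K\cap\U$ and $Y_r:=Y\cap\partial(r\Omega)$.

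\begin{proposition}\label{loc}
If $r<1$ and $a\subset r\Omega$, then $a\subset\widehat{Y_r}$.
\end{proposition}

\begin{proof}
Suppose that $a_1\notin\widehat{Y_r}$. Take a polynomial $P$ with $P(a_1)=1$ and $|P|<\frac12$ on $Y_r$. We shall contradict \eqref{node}.

\emph{Step 1.} A point $w$ of the compact set $\partial(r\Omega)\cap\{|P|\ge\frac12\}$ lies outside $\widehat K$ or outside $\U$. So there is a function of modulus greater than $1$ at $w$ which is either a polynomial of modulus less than $1$ on $\widehat K$, or a constant multiple of a difference of solutions. Choose finitely many of these by compactness, and raise them to a high power. We get a bounded holomorphic map $q=(q',q'')$ on $\Omega$, where $q'$ collects the polynomials and $q''$ the other functions, such that $|q'|<\frac18$ on $\widehat K$, and
\begin{equation}\label{alt}
|P|<\tfrac12\quad\text{or}\quad|q|>2\sup_\Omega|P|
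\end{equation}
at each point of a neighborhood of $\partial(r\Omega)$. The map $q''$ vanishes on $a$, and $\int|q''(\zeta_t)|^2d\mu=O(t)$ by \eqref{rate}. Hence
\begin{equation}\label{cheb}
|q(a_1)|<\tfrac18,\qquad\mu\{\zeta:|q(\zeta_t)|>\tfrac14\}=O(t).
\end{equation}

Take $\chi\in C_c^\infty(\Omega)$, equal to $1$ near $r\overline\Omega$, such that \eqref{alt} holds on $\supp d\chi$. Put
\[
\Phi(w,z):=\frac{1+\sum_l\overline{q_l(w)}q_l(z)}{1+|q(w)|^2}.
\]
If $|q(z)|\le\frac14$ and $x=|q(w)|$, then $|\Phi|\le(1+x/4)/(1+x^2)$. This is always at most $9/8$, and it is at most $1/x$ when $x\ge2$. Therefore
\begin{equation}\label{small}
|P(w)\Phi(w,z)|\le\tfrac9{16}\qquad\text{if }w\in\supp d\chi,\ |q(z)|\le\tfrac14 .
\end{equation}

\emph{Step 2.} Define
\[
Q_i(w,z):=\sum_l\frac{\overline{q_l(w)}}{1+|q(w)|^2}\int_0^1\partial_iq_l(w+s(z-w))\,ds,
\qquad Q:=\sum_iQ_i\,dw_i .
\]
Then $Q$ is holomorphic in $z$, and $\Phi=1+\sum Q_i\cdot(z_i-w_i)$. For such $Q$ and $\Phi$, the weighted Bochner--Martinelli formula \cite{BA} says that, for $k\ge n$ and $u\in C^\infty_c(\Omega)$,
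\[
u(z)=\gamma_n\binom kn\int u\,\Phi^{k-n}(\db Q)^n
+\sum_{i=0}^{n-1}\gamma_i\binom ki\int\Phi^{k-i}\,\db u\wedge(\db Q)^i\wedge B_{n-i}.
\]
Here differentials and integrals are in $w$, the constants $\gamma_i$ depend only on $n$ and $i$, and $B_i=|w-z|^{-2i}\,\partial|w-z|^2\wedge(\db\partial|w-z|^2)^{i-1}$. Take $u=\chi P^k$, and call the first term $G_k(z)$. It is holomorphic in $\Omega$.

We have $|\partial_iq_l|\le C/\delta$, and $\delta$ is concave. So, for $w\in\supp\chi$, the integrals in the definition of $Q_i$ are $O(\Lambda(z))$, where $\Lambda:=1+|\log\delta|$. They are holomorphic in $w$, so $\db Q$ obeys the same bound. Thus $|G_k|\le C^k\Lambda^n$ in $\Omega$. If moreover $|q(z)|\le\frac14$ and $z$ stays at a fixed distance from $\supp d\chi$, then \eqref{small} gives
\[
|G_k(z)-\chi(z)P(z)^k|\le Ck^n(\tfrac9{16})^k\Lambda(z)^n .
\]

\emph{Step 3.} Let $t=e^{-k^2}$ and $g_k(z):=G_k((1-t)z)$, so that $g_k\in A(\Omega)$. The last estimate shows that $g_k(a_1)\to1$. For $\zeta\in\partial\Omega$ and large $k$ we have $\chi(\zeta_t)=0$ and $\Lambda(\zeta_t)\le Ck^2$. Splitting the integral according to \eqref{cheb},
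\[
\int|g_k|\,d\mu\le Ck^{3n}\bigl((\tfrac9{16})^k+C^ke^{-k^2}\bigr)\longrightarrow0 .
\]
This contradicts \eqref{node}.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{main}]
Put $X_r:=\widehat{Y_r}$. Differences of solutions are uniform limits of polynomials on $r\overline\Omega$, so $X_r\subset Y\cap r\overline\Omega$. For $r<s<1$, Rossi's principle gives
\[
X_s\cap r\overline\Omega\subset\bigl(X_s\cap\partial(r\Omega)\bigr)^\wedge\subset X_r .
\]
Hence on each compact subset of $\Omega$ the sets $X_s$ eventually decrease as $s\uparrow1$. Let $X$ be the set of points which belong to $X_s$ for all $s$ near $1$. It is closed in $\Omega$, and $a\subset X\subset Y$ by Proposition \ref{loc}.

Let $D\Subset\Omega$ be open, $z\in X\cap D$, and $P$ a polynomial. For $s$ near $1$, Rossi's principle gives $w_s\in X_s\cap\partial D$ with $|P(w_s)|\ge|P(z)|$. Any limit point of $w_s$ as $s\to1$ lies in $X\cap\partial D$. So $X$ is a local maximum set.
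\end{proof}

\section{An example: proof of Theorem \ref{ex}}

Hulls without discs go back to Stolzenberg \cite{St}, and Alexander \cite{Al} found one generated by a subset of the torus. Our task is to make such a set carry a finite extremal problem. We start from a version of Wermer's construction \cite{We}. We then pass to the eigenvalues of a matrix function with three prescribed eigenvectors, a device suggested by the description of distinguished varieties in \cite{AM}.

Given $b_k\in\D$, let $\beta_k(p)$ denote either square root of $(p-b_k)(1-\bar b_kp)$, for $|p|\le1$. Given $\eps_k>0$ with $\eps_{k+1}\le\min(\eps_k/2,e^{-4^k})$, let $W_k(p)$ be the list of the $2^k$ numbers $\sum_{j\le k}\pm\eps_j\beta_j(p)$. Let $W(p)$ be the set of all the infinite sums. The tail after $k$ terms is at most $4\eps_{k+1}$, and $\{(p,w):|p|\le1,\ w\in W(p)\}$ is compact. For $|p|=1$ we have $\beta_k^2=p|p-b_k|^2$, so
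\begin{equation}\label{real}
w=p\bar w\qquad\text{if }|p|=1,\ w\in W(p).
\end{equation}

\begin{lemma}[after Wermer]\label{wer}
One can choose $b_k$ and $\eps_k$ so that no continuous function $w$ on a nonempty open subset of $\D$ satisfies $w(p)\in W(p)$ everywhere.
\end{lemma}

\begin{proof}
Let $(O_k)$ be a basis of open discs for $\D$. Suppose $b_j,\eps_j$ are chosen for $j<k$. On a small disc in $O_k$ avoiding these $b_j$, the list $W_{k-1}$ consists of holomorphic functions. Choose in it a closed disc $\Delta_k$ on which the distinct ones differ pairwise by at least some $d_k>0$. Let $b_k$ be its center. In addition to the earlier requirements, impose
\[
8\eps_k<d_k,\qquad 12\,\eps_{k+1}<\eps_k\min_{\partial\Delta_k}|\beta_k| .
\]

Suppose $w(p)\in W(p)$ is continuous on $\Delta_k$. At each point it is within $4\eps_k$ of exactly one of the distinct functions in $W_{k-1}$. By connectedness this is the same function $g$ throughout. On $\partial\Delta_k$ we then have $w-g=\pm\eps_k\beta_k(1+\eta)$ with $|\eta|<\frac13$, so $(w-g)^2/\beta_k^2$ has positive real part. Thus $(w-g)^2$ has the winding number of $\beta_k^2$, which is $1$. But a square has even winding number.
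\end{proof}

Fix such a choice, and let
\[
\Theta(p,w):=\begin{pmatrix}0&1&8p\\ p&0&1\\ 8&p&w\end{pmatrix}.
\]
Its characteristic polynomial is
\begin{equation}\label{det}
\det(s-\Theta(p,w))=s^3-66ps-8(1+p^3)-w(s^2-p).
\end{equation}
Let $Z$ be the compact set of $(p,s)\in\overline\D\times\C$ such that $s$ is an eigenvalue of $\Theta(p,w)$ for some $w\in W(p)$. Let $Z_1:=Z\cap\{|p|=1\}$. In the situation of \eqref{real} we have $\Theta=p\Theta^*$, so $\Theta/\sqrt p$ is Hermitian. In particular $s^2=p|s|^2$ on $Z_1$.

\begin{lemma}\label{nodisc}
The set $Z$ is polynomially convex and contains no nonconstant analytic disc.
\end{lemma}

\begin{proof}
The product $P_k(p,s):=\prod_{w\in W_k(p)}\det(s-\Theta(p,w))$ is even in each $\beta_j$, so it is a polynomial. At a point of $Z$ all the factors are bounded and one is $O(\eps_{k+1})$. So $|P_k|^{1/2^k}\to0$ uniformly on $Z$. At a point of $(\overline\D\times\C)\setminus Z$, all the factors are bounded away from $0$, uniformly for large $k$. Hence $Z$ is polynomially convex.

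For fixed $p$, $P_k$ is monic of degree $3\cdot2^k$ in $s$, so its maximum modulus on a disc of radius $r$ is at least $r^{3\cdot2^k}$. This excludes discs on which $p$ is constant. Any other disc contains a holomorphic graph $s=s(p)$. If $s^2\not\equiv p$, setting \eqref{det} equal to zero and solving for $w$ contradicts Lemma \ref{wer}. If $s^2\equiv p$, it gives $8s^6+65s^3+8\equiv0$. Then $s$ and $p$ are constant, which is absurd.
\end{proof}

For each cube root of unity $\omega$, put $p_\omega:=\omega/4$ and $s_\omega:=-\omega^2/2$, and let $e_\omega$ be the row vector $(\omega,-2\omega^2,0)$. Direct computation gives
\begin{equation}\label{eig}
e_\omega\Theta(p_\omega,w)=s_\omega e_\omega\quad\text{for all }w,\qquad\sum_\omega e_\omega=0 .
\end{equation}

\begin{lemma}\label{extr}
If $h$ is a polynomial with $h(p_\omega,s_\omega)=p_\omega$ for the three values of $\omega$, then $\max_{Z_1}|h|\ge1$.
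\end{lemma}

\begin{proof}
The average $H_k(p):=2^{-k}\sum_{w\in W_k(p)}h(p,\Theta(p,w))$ is a matrix polynomial in $p$. For $|p|=1$ and $w\in W(p)$, the matrix $\Theta(p,w)$ is normal, so $\|h(p,\Theta(p,w))\|\le\max_{Z_1}|h|$. By uniform continuity,
\[
m_k:=\max_{|p|=1}\|H_k(p)\|\le\max_{Z_1}|h|+o(1).
\]
Let $\psi(p):=\sum_\omega e_\omega/(p-p_\omega)$. By \eqref{eig}, $e_\omega H_k(p_\omega)=p_\omega e_\omega$ and $p\psi=\sum_\omega p_\omega e_\omega/(p-p_\omega)$. So $\psi H_k-p\psi$ is a polynomial, while $p\psi$ has only negative frequencies on the unit circle. The two are orthogonal in $L^2(\partial\D)$. Hence
\[
0<\|\psi\|_2=\|p\psi\|_2\le\|\psi H_k\|_2\le m_k\|\psi\|_2 ,
\]
and $m_k\ge1$.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{ex}]
Fix a small $\eta>0$. Consider the polynomial automorphism
\[
\Psi(p,s):=(p-\tfrac12\kappa^2s^2,\ \kappa s),
\]
with $\kappa>0$ so small that $|z_2|\le\eta$ on $\Psi(Z)$. For $f=z_1+\frac12z_2^2$ we have $f\circ\Psi=p$. On $L:=\Psi(Z_1)$ we have $z_2^2=p|z_2|^2$, and therefore $|z_1|=1-\frac12|z_2|^2$.

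Fix $\chi\in C_c^\infty(\C,[0,1])$, independent of $\eta$ and equal to $1$ on $\overline\D$. Take a smooth function $\sigma\ge0$ on $\C^2$ with zero set exactly $L$ and $C^3$ norm at most $\eta$. Define
\[
\Omega:=\bigl\{z:\ |z|^2-1-\tfrac14\chi(z_2/\eta)|z_2|^4+\sigma(z)<0\bigr\}.
\]
The defining function differs from $|z|^2-1$ by $O(\eta)$ in $C^3$ norm. So, for small $\eta$, the domain $\Omega$ is smooth, strongly convex and close to the ball, and it contains the three points $a_\omega:=\Psi(p_\omega,s_\omega)$. Also $L\subset\partial\Omega$. On $\overline\Omega$ we have $|z_2|^2<2$ and
\[
|z_1|^2+\sigma(z)\le\bigl(1-\tfrac12|z_2|^2\bigr)^2 .
\]
Hence $|f|\le1$ on $\overline\Omega$, with equality exactly on $L$.

Prescribe the value $p_\omega$ at $a_\omega$. If some interpolant had norm less than $1$, then dilation, polynomial approximation and a small correction at the nodes would give a polynomial interpolant of norm less than $1$. Lemma \ref{extr} forbids this. So $f$ is a solution. By Lemma \ref{nodisc}, $\widehat{M(f)}=\widehat L\subset\Psi(Z)$ contains no nonconstant analytic disc.

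Suppose two of the nodes were sufficient. Then $f$ would realize their Carath\'eodory distance, and Lempert's theorem \cite{Le} would give a holomorphic map $\phi:\D\to\Omega$ with $f\circ\phi$ an automorphism of $\D$. The boundary cluster set of $\phi$ would lie in $L$, so $\phi(\D)\subset\widehat L$, a contradiction. Thus the problem is minimal. By Corollary \ref{cor}, its solution is unique.
\end{proof}

\bigskip
\noindent\emph{Keywords}: Pick--Nevanlinna interpolation, angular derivative, uniqueness variety, polynomial hull, local maximum set.

\smallskip
\noindent Mathematics Subject Classification: Primary 32E30; Secondary 32A40, 32E20.

\end{document}
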